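\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pt}{\partial}
\newcommand{\vol}{\mathrm{vol}\,}
\newcommand{\diam}{\mathrm{diam}\,}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\qed}{\hspace*{\fill}\rule{3mm}{3mm}\quad}
\newcommand{\Pf}{\noindent {\em Proof.} }
\newcommand{\Rk}{\noindent {\em Remark.} }
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\begin{document}

\title{An Optimal Heat Kernel Comparison for Integral Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Cheeger-Yau inequality under an $L^p$ lower bound on Ricci
curvature, $p>n/2$, with the curvature of the model lowered by an explicit
amount. For the flat model this amount is optimal up to a constant factor, at
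every distance and time. This strengthens a theorem of Dai and Wei.
\end{abstract}

\section{Introduction}

By a theorem of Cheeger and Yau \cite{cy}, the heat kernel of a manifold with
$\Ric\ge (n-1)\lambda$ dominates that of the space form of curvature $\lambda$.
Dai and Wei \cite{dw} extended this to closed manifolds with an integral
curvature bound, at the cost of an additive error. Tian and Zhang
\cite[proof of Theorem 2.14]{tz} adapted their argument to noncollapsed
manifolds and all $p>n/2$. These additive errors exceed the model kernel far
from the diagonal. Two-sided Gaussian bounds are also known, see \cite{dwz,zz}
and, for Kato conditions, \cite{ro,ca}, but they do not retain the model kernel.
Here we obtain a comparison which retains it at all distances and times.

Let $M$ be a complete connected manifold of dimension $n\ge2$ with heat kernel
$E(x,y,t)$, and let $E_\lambda(r,t)$ be the heat kernel of the simply connected
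space of constant curvature $\lambda\le0$. Let $\rho$ be the smallest
nonnegative function with $\Ric\ge (n-1)\lambda-\rho$. As in \cite{dw}, put
\[
k(p,\lambda,R)=\sup_{x}\Big(\int_{B(x,R)}\rho^p\Big)^{1/p},\qquad
\bar k(p,\lambda,R)=\sup_{x}\Big(\frac1{\vol B(x,R)}\int_{B(x,R)}\rho^p\Big)^{1/p}.
\]
The theorem of \cite{dw}, in its arXiv form, states that if $p>(n+1)/2$,
$\diam M\le D$ and $\bar k(p,\lambda,D)$ is small, then, with $d=d(x,y)$,
\begin{equation}\label{dw}
E(x,y,t)\ge E_\lambda(d,t)-C\,k(p,\lambda,D)\,(t^{-\frac{n+1}2}+1).
\end{equation}

We rescale so that $R=1$ and write $\bar k=\bar k(p,\lambda,1)$. For $p>n/2$ the
exponents
\[
a=\frac{n-1}{2p},\qquad \alpha=1-\frac n{2p}
\]
lie in $(0,1)$. Given $\epsilon,d\ge0$ and $t>0$, let
$\ell=\min\{1,d+\sqrt t\}$ and define $K=K(\epsilon,d,t)$ and $\tau$ by
\begin{equation}\label{K}
K=\epsilon\,\big(\ell\,\tau^{\frac{n-1}2}\big)^{-1/p},\qquad
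\frac1\tau=1+\frac{1+d\sqrt{K+|\lambda|}}{t}.
\end{equation}
Thus $K$ is the size of a function of $L^p$ norm $\epsilon$ spread evenly over a
tube of length $\ell$ and radius $\sqrt\tau$. By concavity in $K$, (\ref{K}) has
a unique solution. Within a factor $4$ it equals
\begin{equation}\label{Kexp}
\frac{\epsilon}{\ell^{1/p}}\Big(1+\frac{1+d\sqrt{|\lambda|}}t\Big)^a
+\Big(\frac{\epsilon}{\ell^{1/p}}\Big(\frac dt\Big)^a\Big)^{\frac2{2-a}}.
\end{equation}
Our main theorem needs neither a diameter bound nor a lower volume bound.

\begin{theo}\label{main}
Let $n\ge2$, $p>n/2$ and $\Lambda\ge0$. There are $\epsilon_0,C>0$, depending
only on $n,p,\Lambda$, such that if $-\Lambda\le\lambda\le0$ and $M^n$ is
complete with $\bar k\le\epsilon_0$, then for all $x,y\in M$ and $t>0$,
\[
E(x,y,t)\ge E_{\lambda-CK}(d,t),\qquad d=d(x,y),\quad K=K(\bar k,d,t).
\]
\end{theo}

For $\bar k=0$ this is the Cheeger-Yau inequality. When $\lambda=0$, only the
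constant $C$ can be improved.

\begin{theo}\label{sharp}
Let $n\ge2$, $p>n/2$ and $\lambda=0$. There are $\epsilon_1,c>0$, depending only
on $n,p$, such that for all $0<\epsilon\le\epsilon_1$, $d\ge0$ and $t>0$ there
are a complete metric on $\R^n$ with $\bar k\le\epsilon$ and points $x,y$ at
distance $d$ with
\[
E(x,y,t)\le E_{-cK}(d,t),\qquad K=K(\epsilon,d,t).
\]
\end{theo}

For bounded distances and times the comparison takes the following form.

\begin{coro}\label{mult}
In Theorem \ref{main} let $d,t\le1$ and $X=\bar k\,(d+\sqrt t)^{2-1/p}\,t^{-a}$.
Then
\[
E(x,y,t)\ge E_\lambda(d,t)\exp\Big(-C\min\big\{X,\,X^{\frac{2p}{4p-n+1}}\big\}\Big).
\]
For $\lambda=0$ this is optimal up to the value of $C$.
\end{coro}

So the relative error is linear in $\bar k$, and is $O(\bar k\,t^\alpha)$ when
$d\le\sqrt t$. For fixed $\bar k,d>0$ and $t\to0$ the exponent grows like
$t^{-(n-1)/(4p-n+1)}$. This is $o(1/t)$, so the Gaussian factor $e^{-d^2/4t}$ is
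preserved to leading order. On the other hand, no inequality $E\ge cE_0$ holds
uniformly, however small the positive bound on $\bar k$.

The method also gives an additive bound with the unnormalized quantity $k$. It
contains (\ref{dw}).

\begin{coro}\label{add}
Let $n\ge2$, $p>n/2$, $\lambda\le0$ and $D>0$. There are $\epsilon_0,C>0$,
depending only on these, such that if $\diam M\le D$ and
$\bar k(p,\lambda,D)\le\epsilon_0$, then for all $x,y\in M$ and $t>0$,
\[
E(x,y,t)\ge E_\lambda(d,t)-C\,k(p,\lambda,D)\,t^{\alpha-\frac n2}\,e^{-d^2/7t}.
\]
\end{coro}

\Rk We do not treat $\lambda>0$. For $\lambda<0$ the examples of Theorem
\ref{sharp} give optimality only where $K$ is large compared with $|\lambda|$.

\medskip
The arguments of \cite{dw,tz} use the mean curvature estimate of \cite{pw},
which involves $k^{1/2}$. We instead transplant the model kernel by the distance
of a conformal metric which expands in time, at a rate that cancels the error in
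the Laplacian comparison. What is lost is the increase in the length of one
geodesic. This is a line integral, which explains the $n-1$ in (\ref{K}). When
$K$ is large we iterate the comparison along the geodesic.

Absorbing negative Ricci curvature into a conformal factor is an established
idea, see Shen-Ye \cite{sy}, Carron-Mondello-Tewodrose \cite{cmt}, and recently
\cite{tzzzz,wu}. Lemma \ref{lap} is a version of their computations, with an
integrating factor as in Wylie-Yeroshkin \cite{wy}. A time dependent auxiliary
function appears in the Li-Yau estimate of Zhang-Zhu \cite{zz}. The cancellation
in (\ref{cancel}) is modelled on Perelman's distance estimate
\cite[Lemma 8.3]{pe}.

\section{Basic Estimates on Heat Kernels}

Throughout, $c$ and $C$ denote positive constants depending only on
$n,p,\Lambda$, and $\asymp$ means equality up to such constants. We decrease
$\epsilon_0$ when necessary, and we assume $\bar k>0$. Replacing $\rho$ by a
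smooth function between $\rho$ and $\rho+\bar k$, we may assume that $\rho$ is
smooth. The heat semigroup is $P_s=e^{s\Delta}$.

For $\mu\le0$ let $\sn_\mu(r)=\sinh(\sqrt{|\mu|}\,r)/\sqrt{|\mu|}$, with
$\sn_0(r)=r$, and let $m_\mu=(n-1)\sn_\mu'/\sn_\mu$. For $\kappa\ge0$ put
\[
\Phi_\mu(\kappa,r,t)=\kappa\Big(t+\frac{r^2}{1+r\sqrt{\kappa+|\mu|}}\Big).
\]
Multiplying $\kappa$ by $A\ge1$ multiplies $\Phi_\mu$ by a factor between
$\sqrt A$ and $A$.

\begin{lem}\label{model}
For all $\mu\le0$ and $\kappa\ge0$, with constants depending only on $n$,
\begin{itemize}
\item[(a)] $\displaystyle-\pt_r\log E_\mu\asymp\frac rt+\frac{|\mu|r}{1+r\sqrt{|\mu|}}$
\ and \ $\displaystyle-\pt_t\log E_\mu\le C\Big(\frac1t+|\mu|\Big)$;
\item[(b)] $\displaystyle m_{\mu-\kappa}(r)-m_\mu(r)\asymp\frac{\kappa r}{1+r\sqrt{\kappa+|\mu|}}$;
\item[(c)] $\log\big(E_\mu(r,t)/E_{\mu-\kappa}(r,t)\big)\asymp\Phi_\mu(\kappa,r,t)$.
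\end{itemize}
\end{lem}

\Pf The second part of (a) follows from the Li-Yau inequality \cite{ly}. For the
first we may take $\mu=-1$. The hyperbolic kernels $E^{(n)}$ satisfy
$\pt_rE^{(n)}=-2\pi e^{nt}\sinh r\,E^{(n+2)}$ and
\[
E^{(n)}\asymp t^{-\frac n2}(1+r)(1+r+t)^{\frac{n-3}2}
e^{-\frac{(n-1)^2t}4-\frac{(n-1)r}2-\frac{r^2}{4t}},
\]
see \cite{dm}. Hence $-\pt_r\log E^{(n)}\asymp\frac r{1+r}\cdot\frac{1+r+t}t$, as
claimed.

Differentiation with respect to $|\mu|$ gives
\[
\pt_{|\mu|}m_\mu\asymp\frac r{1+r\sqrt{|\mu|}},\qquad
\pt_{|\mu|}\log\sn_\mu\asymp\frac{r^2}{1+r\sqrt{|\mu|}}.
\]
Integrating, we obtain (b) and
$\log(\sn_{\mu-\kappa}/\sn_\mu)\asymp\kappa r^2/(1+r\sqrt{\kappa+|\mu|})$.
Next, $v_\mu=(\sn_\mu(r)/r)^{(n-1)/2}E_\mu$ is the fundamental solution on
$\R^n$, with pole $0$, of $\pt_tv=\Delta v-U_\mu v$, where
\[
U_\mu=\frac{(n-1)^2}4|\mu|+\frac{(n-1)(n-3)}4\big(\sn_\mu^{-2}-r^{-2}\big).
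\]
Since $-\frac13\le\pt_{|\mu|}\sn_\mu^{-2}\le0$, the derivative $\pt_{|\mu|}U_\mu$
lies between $(n-1)^2/4$ and $n(n-1)/6$. By the maximum principle
$\log(v_\mu/v_{\mu-\kappa})\asymp\kappa t$, and (c) follows. \qed

\medskip
On $M$ we use the following known estimates.

\begin{theo}[\cite{pw,pw2,dwz,zz}]\label{known}
If $\bar k\le\epsilon_0$, then for $0<r_1\le r_2\le2$ and $0<s\le4$,
\begin{gather}
\vol B(z,r_2)\le C(r_2/r_1)^n\,\vol B(z,r_1),\label{doub}\\
\frac{c\,e^{-Cd(z,w)^2/s}}{\vol B(z,\sqrt s)}\le E(z,w,s)\le
\frac{C\,e^{-cd(z,w)^2/s}}{\vol B(z,\sqrt s)}.\label{gauss}
\end{gather}
\end{theo}

The bounds (\ref{gauss}) are stated in the references for $\lambda=0$. By
(\ref{doub}), $r^2\bar k(p,0,r)\le C\bar k+Cr^2$ for $r\le1$, so they apply at a
small fixed scale. Doubling and the semigroup property then give the stated
range.

The next lemma shows that integration along a curve gains one dimension.

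\begin{lem}\label{line}
Let $0<s\le4$. Then $P_s\rho\le C\bar k\,s^{-n/2p}$. If $\mathsf m$ is a finite
measure supported in $J$ balls of radius $20$, and $\mathsf m(B(z,r))\le Cr$ for
all $z$ and $r$, then
\begin{equation}\label{meas}
\int P_s\rho\,d\mathsf m\le C\bar k\,s^{-a}J^{1/p}\,\mathsf m(M)^{1-1/p}.
\end{equation}
\end{lem}

\Pf By Jensen's inequality and Theorem \ref{known},
\[
(P_s\rho)^p(z)\le Cs^{-n/2}\int_M e^{-cd(z,w)^2/s}\frac{\rho^p(w)}{\vol B(w,1)}\,dw .
\]
A maximal $1$-separated set has at most $Ce^{Cj}$ points within distance $j$ of
any point $o$. Summing over the unit balls centered at its points gives
\[
\int_Me^{-cd(o,w)^2}\frac{\rho^p(w)}{\vol B(w,1)}\,dw\le C\bar k^p .
\]
Taking $o=z$ proves the first claim. The growth condition on $\mathsf m$ gives
\[
\int_{B(o,20)}e^{-cd(z,w)^2/s}\,d\mathsf m(z)\le C\sqrt s\,e^{-c'd(o,w)^2}.
\]
Hence $\int(P_s\rho)^p\,d\mathsf m\le CJ\bar k^ps^{-(n-1)/2}$, and H\"older's
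inequality gives (\ref{meas}). \qed

\medskip
In particular, let $\gamma$ be a minimizing geodesic of length $l$ for a metric
$\omega^2g$ with $1\le\omega\le2$. Its length inside any $B(z,r)$ is at most
$4r$, so
\begin{equation}\label{geo}
\int_\gamma P_s\rho\le C\bar k\,s^{-a}\,l\,\min\{1,l\}^{-1/p}.
\end{equation}

\section{Comparison of the Conformal Distance}

Let $\omega$ be smooth with $1\le\omega\le2$, and let $u$ be the distance from
$x$ in the metric $\omega^2g$. The operators $\nabla,\Delta$ are always those of
$g$, so $|\nabla u|=\omega$. Given $z\ne x$, we fix a minimizing
$\omega^2g$-geodesic $\gamma:[0,u(z)]\to M$ from $x$ to $z$, parametrized by its
arclength $\xi$, and write $\bar\omega=\max_\gamma\omega$.

Differential inequalities are meant in the barrier sense. In space we use
Calabi's upper support functions, obtained by moving the base point slightly
along $\gamma$. If $\omega$ depends on a time $s$, then $\pt_su$ means the
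derivative of the length of $\gamma$; this length is an upper support function
in time. We only compose $u$ with functions that decrease in $u$ and are smooth
in $u^2$. The resulting inequalities therefore extend to $z=x$ by continuity,
and the parabolic maximum principle applies to them.

\begin{lem}\label{lap}
Suppose $\Delta\omega\le(W-\rho)\omega$ with $W\ge0$. For $\mu\le\lambda$ put
$\phi(\xi)=\sn_\mu(\xi)/\sn_\mu(u(z))$. Then at $z$,
\[
\omega^{-2}\Delta u\le\bar\omega^2m_\mu(u)+\int_\gamma\phi^2W\,d\xi .
\]
\end{lem}

\Pf By the barrier convention we may assume that $z$ is not a cut point. Let
$f=\log\omega$ and $Q=\Delta u/\omega$, and let a prime denote the derivative
along $e=\nabla u/\omega$. Since $\nabla^2u(e,\cdot)=\omega\,df$,
\[
|\nabla^2u|^2\ge\omega^2\Big(2|\nabla f|^2-f'^2+\frac{(Q-f')^2}{n-1}\Big).
\]
Bochner's formula reads
\[
\omega^2(\Delta f+2|\nabla f|^2)=|\nabla^2u|^2+\omega^2\big(Q'+f'Q+\Ric(e,e)\big).
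\]
With $\beta=\frac{n-3}{n-1}\in[-1,1)$, and using
$\Delta f+|\nabla f|^2=\Delta\omega/\omega$, we get
\[
Q'+\beta f'Q+\frac{Q^2}{n-1}\le\Delta f+\frac{n-2}{n-1}f'^2-\Ric(e,e)
\le W+(n-1)|\lambda| .
\]
Since $2\phi\phi'Q-\phi^2Q^2/(n-1)\le(n-1)\phi'^2$, it follows that
\[
(\phi^2\omega^\beta Q)'\le\omega^\beta\big((n-1)\phi'^2+\phi^2(W+(n-1)|\lambda|)\big).
\]
Integrate along $\gamma$. The $g$-arclength is $d\xi/\omega$, and
$\phi'=\omega\phi_\xi$, so
\[
\omega^\beta Q(z)\le\int_\gamma\Big((n-1)\omega^{1+\beta}\phi_\xi^2
+\omega^{\beta-1}\phi^2\big(W+(n-1)|\lambda|\big)\Big)d\xi .
\]
Finally, $\omega^{-2}\Delta u=\omega^{-1-\beta}\cdot\omega^\beta Q$, where
$\omega\ge1$ and $0\le1+\beta\le2$, and
$(n-1)\int(\phi_\xi^2+|\mu|\phi^2)\,d\xi=m_\mu(u)$. \qed

\begin{lem}\label{sub}
Let $\omega$ depend on $s$, and let $\mu\le0$. Suppose that at some $(z,s)$
there are $\theta,\zeta\ge0$ with
\[
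\omega^2-1\le\theta,\qquad
\Delta u-\pt_su\le\omega^2\Big(m_\mu(u)+\frac\theta u\Big)-\zeta u .
\]
Then at that point $G=E_\mu(u,s)$ satisfies
\[
(\pt_s-\Delta)G\le\Big(C\theta\Big(\frac1s+|\mu|\Big)-c\,\zeta\frac{u^2}s\Big)G .
\]
\end{lem}

\Pf We have $\pt_rE_\mu\le0$ and $\pt_tE_\mu=\pt_r^2E_\mu+m_\mu\pt_rE_\mu$. Thus
\begin{align*}
(\pt_s-\Delta)G&=\pt_tE_\mu-\omega^2\pt_r^2E_\mu+|\pt_rE_\mu|(\Delta u-\pt_su)\\
&\le-(\omega^2-1)\pt_tE_\mu+(\omega^2\theta/u-\zeta u)|\pt_rE_\mu| ,
\end{align*}
and Lemma \ref{model}(a) applies. \qed

\medskip
We now choose the conformal factor. For $0<s\le1$ let
\[
\omega_s=1+2\int_0^{4s}P_{s'}\rho\,ds',\qquad
W_s=\frac14\pt_s\log\omega_s=\frac{2P_{4s}\rho}{\omega_s}.
\]
By Lemma \ref{line}, $0\le\omega_s-1\le C\bar ks^\alpha\le\frac12$. The function
$\omega_s$ solves $(\frac14\pt_s-\Delta)\omega_s=2\rho$, so it is smooth, and
\[
\Delta\omega_s=2P_{4s}\rho-2\rho\le(W_s-\rho)\omega_s .
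\]
Let $u_s$ be the distance from $x$ for $\omega_s^2g$. Then
$\pt_su_s=4\int_\gamma W_s\,d\xi$. As $\phi\le1$ and $\omega_s^2\le4$, Lemma
\ref{lap} gives
\begin{equation}\label{cancel}
\Delta u_s-\pt_su_s\le\omega_s^2\,\bar\omega_s^2\,m_\lambda(u_s).
\end{equation}

\begin{prop}\label{dyn}
There is $C_1$ such that for every $\mu\le\lambda-C_1\bar k$ the function
\[
F(z,s)=e^{-C(1+|\mu|)\bar ks^\alpha}E_\mu(u_s(z),s)
\]
is a subsolution of the heat equation on $M\times(0,1]$, and
$E(x,z,s)\ge F(z,s)$ there.
\end{prop}

\Pf We have
$(\bar\omega_s^2-1)m_\lambda(u)\le C\bar ks^\alpha(1/u+\min\{u,1\})$. By Lemma
\ref{model}(b), the second term on the right is at most
$m_\mu(u)-m_\lambda(u)$ if $C_1$ is large and $C_1\epsilon_0\le1$. By
(\ref{cancel}), Lemma \ref{sub} applies with $\theta=C\bar ks^\alpha$ and
$\zeta=0$. Hence $F$ is a subsolution.

Since $F$ tends to zero at infinity, $F(\cdot,s)\le P_{s-s_1}F(\cdot,s_1)$ for
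$0<s_1<s$. Moreover $F(\cdot,s_1)\le E_0(d(x,\cdot),s_1)$. The last function
tends to $\delta_x$ against bounded continuous functions as $s_1\to0$, because
volume grows at most exponentially. Letting $s_1\to0$ gives $F\le E$. \qed

\section{Proof of Theorem \ref{main}}

Fix $x,y,t$, and let $K,\tau,\ell$ be as in (\ref{K}) with $\epsilon=\bar k$. Put
\[
L=(K+|\lambda|)^{-1/2},\qquad
\Phi=\Phi_\lambda(K,d,t)=K\Big(t+\frac{d^2}{1+d/L}\Big).
\]
By Lemma \ref{model}(c), the theorem is equivalent to
\begin{equation}\label{goal}
E(x,y,t)\ge e^{-C\Phi}E_\lambda(d,t).
\end{equation}

Since $\tau\le\min\{1,t\}$, we have $\sqrt\tau\le\ell\le1$. Together with
$K\tau=\bar k\tau^\alpha(\sqrt\tau/\ell)^{1/p}$ this gives
\begin{equation}\label{elem}
\bar k\le K,\qquad K\tau\le\bar k\tau^\alpha\le K\ell^2 .
\end{equation}
In particular $1/L\le C/\sqrt\tau$. If $d<\ell/2$, then $\sqrt t>\ell/2$, and
(\ref{K}) gives $1/\tau\le5/\ell^2+C/(\ell\sqrt\tau)$. So in all cases
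\begin{equation}\label{ell}
d+\sqrt\tau\ge c\,\ell .
\end{equation}
Now integrate $\omega_s$ along a minimizing $g$-geodesic from $x$ to $y$. Using
the better of the sup bound in Lemma \ref{line} and (\ref{geo}), we find for
$s\le\min\{1,4\tau\}$
\begin{equation}\label{length}
0\le u_s(y)-d\le
\frac{C\bar k\,\tau^{1-a}\,d}{\max\{\sqrt\tau,\min\{1,d\}\}^{1/p}}\le CK\tau d .
\end{equation}
Also $K\tau d^2/t\le\Phi$ by (\ref{K}). Hence, for such $s$ and $|\mu|\le C$,
Lemma \ref{model}(a) gives
\begin{equation}\label{shift}
\log\frac{E_\mu(d,t)}{E_\mu(u_s(y),t)}\le C\Phi+CK\min\{d,d^2\}.
\end{equation}

\medskip\noindent{\em Case 1: $t\le1$ and $d\le L$.} Here $t\le3\tau$ and
$\Phi\asymp K(t+d^2)$. Apply Proposition \ref{dyn} with
$\mu=\lambda-C_1\bar k$ and $s=t$. We have $\bar kt^\alpha\le C\Phi$ by
(\ref{elem}), and $\log(E_\lambda/E_\mu)(d,t)\le C\bar k(t+d^2)\le C\Phi$ by
Lemma \ref{model}(c). With (\ref{shift}) this proves (\ref{goal}).

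\medskip\noindent{\em Case 2: $K\le1$, and $t>1$ or $d>L$.} Here $L\ge c$ and
\begin{equation}\label{big}
\Phi\ge cK(1+t+d).
\end{equation}
For $s\ge\tau$ we freeze the metric, putting $\omega=\omega_\tau$, $u=u_\tau$
and $W=W_\tau$. Then $\omega^2-1\le CK$. By (\ref{geo}), the integral of $W$
over a minimizing segment of length at most $1$ is at most
$C\bar k\tau^{-a}\le CK$. Apply Lemma \ref{lap} with $\lambda-K$ in the role of
$\mu$, so that $\phi(\xi)\le e^{-(u-\xi)/L}$. Splitting $\gamma$ into unit
segments and using Lemma \ref{model}(b), we get
\begin{align*}
\omega^{-2}\Delta u&\le(1+CK)\,m_{\lambda-K}(u)+CK(1+\min\{u,L\})\\
&\le m_\lambda(u)+CK\big(1/u+\min\{u,L\}\big).
\end{align*}
Now let $\mu=\lambda-C_2K$ with $C_2\ge\max\{1,C_1\}$. By Lemma \ref{model}(b),
$m_\mu-m_\lambda\ge c\sqrt{C_2}\,K\min\{u,L\}$. For a large fixed $C_2$ we
obtain $\omega^{-2}\Delta u\le m_\mu(u)+CK/u$, so Lemma \ref{sub} applies for
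$s\ge\tau$ with $\theta=CK$. Starting from Proposition \ref{dyn} at time $\tau$,
the maximum principle gives
\[
E(x,y,t)\ge\exp\big(-CK(1+t+\log(t/\tau))\big)\,E_\mu(u(y),t).
\]
Since $t/\tau=1+t+d/L$, (\ref{goal}) follows from (\ref{big}), (\ref{shift}) and
Lemma \ref{model}(c).

\medskip\noindent{\em Case 3: $K>1$, and $t>1$ or $d>L$.} Here $L<1$ and
$K\asymp L^{-2}$, so (\ref{elem}) gives $\tau\le C\epsilon_0L^2$. We must have
$d>L$, since otherwise $t>1$ and $\tau\ge1/3$. Then (\ref{K}) gives
$\tau\le Lt/d\le4\tau$, and (\ref{ell}) gives $d\ge c\ell$. Put
\[
N=\lceil d/L\rceil,\qquad\sigma=t/N\in[\tau/2,4\tau].
\]
Then $N\asymp KLd\le C\Phi$. As $E_\lambda\le E_0$, it suffices to prove
$E(x,y,t)\ge e^{-CN}E_0(d,t)$.

We use the fixed metric $\tilde g=\omega_\sigma^2g$. Divide a minimizing
$\tilde g$-geodesic from $x$ to $y$ into $N$ pieces of equal length $h$, by
points $x=x_0,\dots,x_N=y$. Then $L/2\le h\le2L$ and
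$h^2/\sigma\ge c/\epsilon_0$. By (\ref{length}),
\begin{equation}\label{action}
\frac{Nh^2}{4\sigma}=\frac{u_\sigma(y)^2}{4t}\le\frac{d^2}{4t}+CN .
\end{equation}
Let $r_i$ be the $\tilde g$-distance from $x_i$. Let $I_i$ be the supremum of
$h\int_{\gamma_i}W_\sigma\,d\xi$ over all minimizing $\tilde g$-geodesics
$\gamma_i$ from $x_i$ of length at most $5h$. The sup bound in Lemma \ref{line}
gives $I_i\le C\epsilon_0h^2/\sigma$.

For any choice of the $\gamma_i$, let $\mathsf m$ be the sum of their arclength
measures. A ball of radius $r$ meets at most $C(1+r/h)$ of them, each in length
at most $C\min\{r,h\}$. Thus (\ref{meas}) applies, with $J\le C(1+d)$ and
$\mathsf m(M)\le Cd$, and
\begin{equation}\label{sum}
\sum_{i=0}^{N-1}I_i\le Ch\,\bar k\,\sigma^{-a}(1+d)^{1/p}d^{1-1/p}\le CLKd\le CN .
\end{equation}

By Lemma \ref{lap}, $r_i\Delta r_i\le C(1+I_i)$ on $\{r_i\le5h\}$. Since
$1\le|\nabla r_i|\le2$, the function
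\[
\Gamma_i(z,s)=(\sigma/s)^{b_i}e^{-r_i(z)^2/4s},\qquad b_i=C(1+I_i),
\]
is a subsolution on this set. Also $b_i\le C\epsilon_0h^2/\sigma$, so for small
$\epsilon_0$
\begin{equation}\label{room}
2^{b_i+1}\le e^{h^2/4\sigma}.
\end{equation}

We claim that for $0\le i\le N-1$,
\begin{equation}\label{ind}
E(x,z,(i+1)\sigma)\ge H_i\,e^{-r_i(z)^2/4\sigma}\quad\mbox{whenever }r_i(z)\le3h,
\end{equation}
where $H_0=c\,\sigma^{-n/2}$ and $H_{i+1}=2^{-b_i-1}e^{-h^2/4\sigma}H_i$. For
$i=0$ this follows from Proposition \ref{dyn} and Lemma \ref{model}(c), as
$3h\le6$. Assume it for $i$, and compare $E(x,z,i\sigma+s)$ with the subsolution
\[
H_i\big(\Gamma_i(z,s)-e^{-9h^2/4\sigma}\big)
\]
on $\{r_i\le5h\}\times[\sigma,2\sigma]$. The subsolution is negative where
$r_i=5h$, and it lies below $E$ at $s=\sigma$ by (\ref{ind}). The maximum
principle and (\ref{room}) give
\[
E(x,z,(i+2)\sigma)\ge2^{-b_i-1}H_i\,e^{-r_i(z)^2/8\sigma}
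\quad\mbox{whenever }r_i(z)\le4h .
\]
If $r_{i+1}\le3h$, then $r_i\le4h$ and $r_i^2\le2h^2+2r_{i+1}^2$. This proves
(\ref{ind}) for $i+1$.

Take $i=N-1$ and $z=y$ in (\ref{ind}). By (\ref{action}), (\ref{sum}) and
$\sigma\le t$,
\[
E(x,y,t)\ge c\,\sigma^{-n/2}\exp\Big(-\frac{Nh^2}{4\sigma}-C\sum_i(1+I_i)\Big)
\ge e^{-CN}E_0(d,t).
\]
This completes the proof. \qed

\section{Proof of the Corollaries}

\noindent{\em Proof of Corollary \ref{mult}.} Let
$K_1=\bar k\,\ell^{-1/p}t^{-a}$. Then $X\asymp K_1(t+d^2)$ and
$K_1t\le\bar k$. By (\ref{Kexp}),
\[
K\asymp K_1(1+K_1d^2)^{\frac a{2-a}}.
\]
If $X\le1$, then $K\asymp K_1$ and $\Phi\asymp X$. If $X\ge1$, then
$K_1d^2\asymp X$, so $Kd^2\asymp X^{2/(2-a)}$ and $Kt\le CX^{a/(2-a)}$. Hence
$\Phi\asymp X^{1/(2-a)}$. Since $1/(2-a)=2p/(4p-n+1)$, the inequality follows
from (\ref{goal}). Optimality follows from Theorem \ref{sharp} and Lemma
\ref{model}(c). \qed

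\medskip\noindent{\em Proof of Corollary \ref{add}.} Rescale so that $D=1$, and
write $k=\bar k\,(\vol M)^{1/p}$. We may assume $E(x,y,t)<E_\lambda(d,t)$.

Suppose $t\ge1$. By (\ref{gauss}) at time $1$ and the semigroup property,
$E\ge c/\vol M$. Also $\vol M\le C$ by (\ref{doub}), and
$E_\lambda\le(4\pi t)^{-n/2}$. Hence $t\le C$ and $\vol M\ge c$. Then
$\Phi\le C\bar k\le Ck$, and (\ref{goal}) gives the result.

Suppose $t\le1$. Put $A=d^2/t$ and $\nu=t^{-n/2}\vol B(x,\sqrt t)$, so that
$\nu\ge c\,\vol M$. We first bound $\nu$ in terms of $A$. Let $F$ be the
subsolution of Proposition \ref{dyn} with $\mu=\lambda-C_1\bar k$. By
(\ref{gauss}), there is $s_1$ with $ct\le s_1\le t/10$ and
$E(x,\cdot,t/10)\ge c\nu^{-1}F(\cdot,s_1)$. For small $\epsilon_0$ we have
$u_s(y)^2\le1.2\,d^2$, so the maximum principle gives
\[
E(x,y,t)\ge c\nu^{-1}F(y,s_1+0.9\,t)\ge c\nu^{-1}t^{-n/2}e^{-A/3}.
\]
Since $E<E_\lambda\le E_0$, we conclude that
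\begin{equation}\label{nu}
\nu^{-1}\le Ce^{A/12}.
\end{equation}

Next we repeat the proof of Proposition \ref{dyn} with a bound on $\omega_s$
centered at $x$. Let $s\le t$, $s'\le4s$ and $r=d(x,z)$. By Theorem \ref{known},
\[
P_{s'}\rho(z)\le Ck\,\big(\vol B(z,\sqrt{s'})\big)^{-1/p}
\le Ck\,\nu^{-1/p}s'^{\,-n/2p}(1+r/\sqrt s)^{n/p}.
\]
As $n/p<2$, it follows that
\[
\omega_s(z)-1\le\eta(s)(1+r^2/s),\qquad
\eta(s)=Ck\,\nu^{-1/p}s^\alpha\le C\epsilon_0 .
\]
Take the conformal factor $\omega=e^{b(s)}\omega_s$ with $b=C_3\eta$, and let
$u=e^bu_s$ be its distance function. Once $C_3$ is fixed, $\omega\le2$ for small
$\epsilon_0$. We still have $\Delta\omega\le(W_s-\rho)\omega$, so
(\ref{cancel}) holds for $u$ with the extra term $-b'u$ on the right. Since
$u\le2$, we have $m_\lambda(u)\le C/u$. Thus Lemma \ref{sub} applies with
\[
\mu=\lambda,\qquad\theta=C(b+\eta+\eta u^2/s),\qquad\zeta=b'=\alpha C_3\eta/s .
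\]
For a large fixed $C_3$ the terms in $u^2$ have a nonpositive sum, so
$e^{-C\eta(s)}E_\lambda(u,s)$ is a subsolution. As before it lies below $E$. At
$(y,t)$ we have $u-d\le C\eta(t)(1+A)d$ and $u\le2d$. Lemma \ref{model}(a) and
(\ref{nu}) now give
\[
E_\lambda(d,t)-E(x,y,t)\le C\eta(t)(1+A)^2E_\lambda(d,t)
\le Ck\,t^{\alpha-\frac n2}(1+A)^2e^{-A/6}.
\]
The right side is at most $Ck\,t^{\alpha-n/2}e^{-A/7}$. \qed

\section{Examples}

We prove Theorem \ref{sharp}. Let $\lambda=0$, let $K,\tau,\ell$ be given by
(\ref{K}), and put $\Phi=\Phi_0(K,d,t)$ and $A=d^2/t$. By Lemma \ref{model}(c)
it is enough to find a metric with $\bar k\le C\epsilon$ and
\begin{equation}\label{want}
E(x,y,t)\le e^{-c\Phi}E_0(d,t).
\end{equation}
Indeed, dividing $\epsilon$ by a constant changes $K$ by a bounded factor, by
(\ref{Kexp}). As in (\ref{elem}), $K\tau\le\epsilon\tau^\alpha\le\epsilon$.

If $\tau\ge1/3$, then $K\le3\epsilon$, and the space of constant curvature
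$-\epsilon$ satisfies (\ref{want}). So assume $\tau<1/3$. Then
\[
\frac t\tau\le\frac32(1+d\sqrt K)\le\frac32\Big(1+\sqrt{\epsilon At/\tau}\Big),
\]
which gives
\begin{equation}\label{ub}
t\le3(1+\epsilon A)\tau,\qquad\Phi\le CK\tau(1+A).
\end{equation}
The metrics below are within a factor $2$ of the Euclidean metric. Their unit
balls therefore have volume $\asymp1$, and their heat kernels satisfy
(\ref{gauss}) for all times \cite{sc}. The constant $A_0$ will be fixed in the
second case.

\medskip\noindent{\em Case 1: $A\le A_0$.} Here $t\asymp\tau$. Let
$b=\epsilon\tau^\alpha$, and let $\psi$ be smooth and nondecreasing, equal to
$0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Take
\[
g=dr^2+r^2\big(1+b\,\psi(r/\sqrt\tau)\big)^2g_{S^{n-1}},
\]
with $x$ the origin and $r(y)=d$. The curvature vanishes for $r\le\sqrt\tau$ and
is $O(b/r^2)$ elsewhere. Since $2p>n$, we get $\bar k\le C\epsilon$. The excess
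mean curvature $\Delta r-m_0=(n-1)\pt_r\log(1+b\psi)$ is nonnegative, and its
integral over $[\sqrt\tau,2\sqrt\tau]$ is at least $cb$. Duhamel's formula gives
\[
E_0(d,t)-E(x,y,t)=\int_0^t\!\!\int(\Delta r-m_0)\,\frac r{2s}\,E_0(r,s)\,
E(\cdot,y,t-s)\ge cb\,t^{-n/2},
\]
where we kept only $t/4\le s\le t/2$ and used (\ref{gauss}). As
$b\ge K\tau\ge c\Phi$, this proves (\ref{want}).

\medskip\noindent{\em Case 2: $A>A_0$.} We build a shortcut which is too thin
for the heat to use fully. Let $\delta=\sqrt\tau/20$ and
$b=K\delta^2\le\epsilon$. On $\R\times\R^{n-1}$, with coordinates $(z,w)$, let
$\chi=\chi_0(|w|/\delta)$, where $\chi_0$ is a fixed smooth nonincreasing
function equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Consider first
\[
g_\infty=f^2dz^2+dw^2,\qquad f^{-2}=1+b\chi .
\]
The points $x=(0,0)$ and $y=(z_0,0)$, with $z_0=d\sqrt{1+b}$, are at distance
$d$.

The $w$-component of Brownian motion is generated by
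$\mathcal L=\Delta_w+\nabla\log f\cdot\nabla$. Given its path, the $z$-component
at time $t$ is Gaussian with variance $2T$, where $T=t+b\int_0^t\chi\,ds$. By
convexity of $1/T$,
\[
(4\pi T)^{-1/2}e^{-z_0^2/4T}\le(4\pi t)^{-1/2}e^{-z_0^2/4t}
\exp\Big(q\int_0^t\chi\,ds\Big),\qquad q=\frac{bz_0^2}{4t^2}.
\]
The Feynman-Kac formula therefore bounds the heat kernel of $g_\infty$:
\[
E_\infty(x,y,t)\le(4\pi t)^{-1/2}e^{-z_0^2/4t}\,Z(0,0,t),
\]
where $Z$ is the kernel of $\mathcal L+q\chi$ with respect to $f\,dw$.

Let $Z_0$ be the kernel of $\Delta_w+q\chi$. By the Trotter product formula
$Z_0(0,\cdot,s)$ is radially nonincreasing, whereas $f$ is radially
nondecreasing. So $Z_0(0,\cdot,s)$ is a supersolution for $\mathcal L+q\chi$,
and $Z(0,0,t)\le\sqrt{1+b}\,Z_0(0,0,t)$. Bound $\chi$ by the indicator of
$\{|w_1|\le\delta\}$ and iterate Duhamel's formula in the variable $w_1$,
bounding each one-dimensional kernel by $(4\pi s)^{-1/2}$. With
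$\xi=q\delta\sqrt t$ this gives
\[
(4\pi t)^{\frac{n-1}2}Z_0(0,0,t)\le\sum_{j\ge0}\frac{\sqrt\pi\,\xi^j}{\Gamma(\frac{j+1}2)}
\le1+2\sqrt\pi\,\xi e^{\xi^2}\le e^{4\xi+\xi^2}.
\]
By (\ref{K}), $\tau\le t$ and $d\sqrt K\,\tau\le t$. Hence $\xi\le qt/20$ and
$q\delta^2\le20^{-4}$, so $4\xi+\xi^2\le qt/4\le bA/8$. For $A\ge8$ we obtain
\begin{equation}\label{tube}
E_\infty(x,y,t)\le\sqrt{1+b}\;e^{-bA/8}E_0(d,t)\le e^{-bA/16}E_0(d,t).
\end{equation}

It remains to cut the tube to length comparable with $d$. Define $g$ by
replacing $\chi$ with $\chi(w)\chi_1(z)$, where $0\le\chi_1\le1$, $\chi_1=1$ for
$|z|\le Sd$ and $\chi_1=0$ for $|z|\ge2Sd$. Here $S$ is a large constant. The
distance from $x$ to $y$ is still $d$. The curvature of $f(z,w)^2dz^2+dw^2$
involves only $\nabla_w^2f/f$. So $\rho\le CK$, and $\rho$ vanishes outside the
tube. By (\ref{K}),
\[
\bar k^p\le CK^p\delta^{n-1}\min\{1,d\}\le C\epsilon^p .
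\]

The two metrics agree outside $\Omega=\{|z|\ge Sd\}$ and differ by $O(b)$ on
$\Omega$. Differentiate $\int E(x,\cdot,s)E_\infty(\cdot,y,t-s)\,d\vol_g$ in $s$
and integrate by parts, once for each metric. This gives
\[
|E-E_\infty|(x,y,t)\le Cb\int_0^t\!\!\int_\Omega
\big(|\nabla E|\,|\nabla E_\infty|+E\,|\pt_tE_\infty|\big),
\]
where $E=E(x,\cdot,s)$ and $E_\infty=E_\infty(\cdot,y,t-s)$ in the integral. On
a complete manifold with $E(o,o,s)\le Cs^{-n/2}$ for all $s>0$, Grigor'yan's
estimates \cite{g1,g2} give, for $E=E(o,\cdot,s)$,
\[
\int\big(E^2+s|\nabla E|^2+s^2|\pt_sE|^2\big)\,e^{cd(o,\cdot)^2/s}\le Cs^{-n/2}.
\]
Apply this to both kernels, use the Cauchy-Schwarz inequality, and recall that
$d^2\ge t$. For a large fixed $S$ we get
$|E-E_\infty|(x,y,t)\le Cb\,t^{-n/2}e^{-A}$. With (\ref{tube}),
\[
E(x,y,t)\le\big(e^{-bA/16}+Cb\,e^{-3A/4}\big)E_0(d,t)\le e^{-bA/32}E_0(d,t),
\]
provided that $A_0$ is large. By (\ref{ub}), $bA\ge c\Phi$, and (\ref{want})
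follows. \qed

\begin{thebibliography}{99}

\bibitem{ca} G. Carron, {\em Geometric inequalities for manifolds with Ricci
curvature in the Kato class}, arXiv:1612.03027.

\bibitem{cmt} G. Carron, I. Mondello and D. Tewodrose, {\em Kato meets
Bakry-\'Emery}, arXiv:2305.07428.

\bibitem{cy} J. Cheeger and S.-T. Yau, {\em A lower bound for the heat kernel},
Comm. Pure Appl. Math. 34 (1981), 465--480.

\bibitem{dw} X. Dai and G. Wei, {\em A heat kernel lower bound for integral
Ricci curvature}, arXiv:math/9810156; Michigan Math. J. 52 (2004), 61--69.

\bibitem{dwz} X. Dai, G. Wei and Z. Zhang, {\em Local Sobolev constant estimate
for integral Ricci curvature bounds}, Adv. Math. 325 (2018), 1--33.

\bibitem{dm} E. B. Davies and N. Mandouvalos, {\em Heat kernel bounds on
hyperbolic space and Kleinian groups}, Proc. London Math. Soc. 57 (1988),
182--208.

\bibitem{g1} A. Grigor'yan, {\em Upper bounds of derivatives of the heat kernel
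on an arbitrary complete manifold}, J. Funct. Anal. 127 (1995), 363--389.

\bibitem{g2} A. Grigor'yan, {\em Gaussian upper bounds for the heat kernel on
arbitrary manifolds}, J. Differential Geom. 45 (1997), 33--52.

\bibitem{ly} P. Li and S.-T. Yau, {\em On the parabolic kernel of the
Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

\bibitem{pe} G. Perelman, {\em The entropy formula for the Ricci flow and its
geometric applications}, arXiv:math/0211159.

\bibitem{pw} P. Petersen and G. Wei, {\em Relative volume comparison with
integral curvature bounds}, Geom. Funct. Anal. 7 (1997), 1031--1045.

\bibitem{pw2} P. Petersen and G. Wei, {\em Analysis and geometry on manifolds
with integral Ricci curvature bounds. II}, Trans. Amer. Math. Soc. 353 (2001),
457--478.

\bibitem{ro} C. Rose, {\em Li-Yau gradient estimate for compact manifolds with
negative part of Ricci curvature in the Kato class}, arXiv:1608.04221.

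\bibitem{sc} L. Saloff-Coste, {\em Uniformly elliptic operators on Riemannian
manifolds}, J. Differential Geom. 36 (1992), 417--450.

\bibitem{sy} Y. Shen and R. Ye, {\em On the geometry and topology of manifolds
of positive bi-Ricci curvature}, arXiv:dg-ga/9708014.

\bibitem{tz} G. Tian and Z. Zhang, {\em Regularity of K\"ahler-Ricci flows on
Fano manifolds}, arXiv:1310.5897; Acta Math. 216 (2016), 127--176.

\bibitem{tzzzz} G. Tian et al., {\em Laplace comparison on K\"ahler Ricci flow
and convergence}, arXiv:2509.14820.

\bibitem{wu} Y. Wu, {\em Relative volume comparison theorem under Kato type
conditions}, arXiv:2609.30156.

\bibitem{wy} W. Wylie and D. Yeroshkin, {\em On the geometry of Riemannian
manifolds with density}, arXiv:1602.08000.

\bibitem{zz} Q. S. Zhang and M. Zhu, {\em Li-Yau gradient bound for collapsing
manifolds under integral curvature condition}, Proc. Amer. Math. Soc. 145
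(2017), 3117--3126.

\end{thebibliography}

\end{document}
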